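\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Att}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tim}{\mathrm{Tim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large A short proof of the singular limit and attractor theorems for Bresse systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ma and Monteiro showed that a semilinear Bresse system with nonlinear damping converges to the Timoshenko system as the curvature tends to zero, and that it has a global attractor. For nondegenerate Lipschitz damping they also obtained finite dimension, regularity, a generalized exponential attractor and upper-semicontinuity at zero curvature. We give a short proof of all these results. The singular limit is a Gronwall estimate, which yields strong convergence at a linear rate. Compactness, dimension, regularity and exponential attraction come from one multiplier identity, used on a single time interval, together with the Arzel\`a--Ascoli theorem. No abstract theorem on attractors is invoked.
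\end{abstract}

\section{Introduction}

This paper gives a short proof of the results of Ma and Monteiro \cite{MM} on the dynamics of a damped circular beam. In Bresse's model \cite{Bresse}, \cite[Chap.~3]{LLS}, a beam of length $L$ and curvature $\ell$ is described by its vertical displacement $\varphi$, shear angle $\psi$ and longitudinal displacement $w$. With dampings $g_i$ and forces $f_i$, the equations on $(0,L)\times\R^+$ are
\begin{align}
\rho_1\varphi_{tt}-k(\varphi_x+\psi+\ell w)_x-k_0\ell(w_x-\ell\varphi)+g_1(\varphi_t)+f_1(\varphi,\psi,w)&=0, \label{B1}\\
\rho_2\psi_{tt}-b\psi_{xx}+k(\varphi_x+\psi+\ell w)+g_2(\psi_t)+f_2(\varphi,\psi,w)&=0, \label{B2}\\
\rho_1w_{tt}-k_0(w_x-\ell\varphi)_x+k\ell(\varphi_x+\psi+\ell w)+g_3(w_t)+f_3(\varphi,\psi,w)&=0, \label{B3}
\end{align}
where $\rho_1,\rho_2,b,k,k_0>0$. All three unknowns vanish at $x=0$ and $x=L$, and their values and velocities are prescribed at $t=0$.

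If the beam is straight and $f_1,f_2$ do not involve $w$, the first two equations form the Timoshenko system \cite{Timoshenko},
\begin{align}
\rho_1\varphi_{tt}-k(\varphi_x+\psi)_x+g_1(\varphi_t)+f_1(\varphi,\psi)&=0, \label{T1}\\
\rho_2\psi_{tt}-b\psi_{xx}+k(\varphi_x+\psi)+g_2(\psi_t)+f_2(\varphi,\psi)&=0. \label{T2}
\end{align}

Early work on the Bresse system dealt with energy decay; see \cite{AMA,LiuRao} for linear problems and \cite{Charles} for nonlinear damping. The attractors of \eqref{B1}--\eqref{B3} and the limit $\ell\to0$ were studied in \cite{MM}. Thermoelastic and locally damped variants followed in \cite{Fu,MMS}.

The proof in \cite{MM} has three separate multiplier computations, for asymptotic compactness, for a uniform absorbing set and for a stabilizability inequality. It then applies five abstract theorems from the theory of Chueshov and Lasiecka \cite{CL08,CL10}, and passes to the limit $\ell\to0$ by compactness. Proving a stabilizability inequality for all times and appealing to that theory remains the usual route for such systems; see for example \cite{BMS,Fu,LN}.

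\medskip

Our Theorems \ref{thm-singular}, \ref{thm-attractor1}, \ref{thm-attractor2} and \ref{thm-upper} contain the theorems with the same numbers in \cite{MM}, whose arXiv version we follow. The argument runs as follows.

\medskip

$(i)$ We subtract two solutions with different curvatures. The damping term has a sign, so Gronwall's inequality gives strong convergence at the rate $O(\ell)$. No weak limits have to be identified. See Theorem \ref{thm-singular}.

\medskip

$(ii)$ We multiply the equation for the difference $z$ of two solutions by $2tz_t+z$. This bounds the energy of $z$ at time $T$ by $T^{-1}\int_0^T\|z_t\|^2dt$ plus a compact term. The average is small for large $T$ because each solution dissipates a finite amount of energy, and a global attractor results. See Theorem \ref{thm-attractor1}.

\medskip

$(iii)$ For nondegenerate Lipschitz damping, the same inequality says that one map $S_\ell(T)$ is a contraction up to a compact term. Dimension, regularity and the exponential attractor are read off from this directly. No decay estimate for all times is needed. See Theorem \ref{thm-attractor2}.

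\medskip

$(iv)$ Upper-semicontinuity follows from $(i)$ and $(ii)$ by the triangle inequality. It needs neither regularity of the attractors nor the stronger hypothesis on the damping. See Theorem \ref{thm-upper}.

\medskip

$(v)$ The uniform absorbing set requires no computation, since the energy on an attractor cannot exceed its maximum over the stationary points. See the end of the proof of Theorem \ref{thm-attractor1}.

\medskip

What we contribute is this reduction; the individual devices have known sources. Time-weighted multipliers are classical for damped waves \cite{Matsumura}, and ours merges two steps of \cite{MM} into one. Deriving compactness from the difference of two solutions at a large time goes back to Khanmamedov \cite{Kh} and to \cite{CL08}. Contractions up to a compact term, and their use on time differences, belong to quasi-stability theory \cite{Chueshov,CL08}. Compactness of short pieces of trajectories is the idea of \cite{MP}, and the covering construction of exponential attractors follows \cite{EMZ,Prazak}; see also \cite{CS}. The arguments for gradient systems and upper-semicontinuity are standard \cite{Hale}, as is recovering an absorbing set afterwards \cite{CP}. All of these steps are proved below. Apart from textbook functional analysis, we quote only the local existence theorem stated in the Appendix.

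\section{Preliminaries and well-posedness}

We write $u=(\varphi,\psi,w)$ and
$$
H=L^2(0,L)^3,\qquad V=H^1_0(0,L)^3,\qquad \HH=V\times H .
$$
The space $H$ carries the norm $\|u\|^2=\int_0^L(\rho_1\varphi^2+\rho_2\psi^2+\rho_1w^2)\,dx$, with inner product $\ip{\cdot}{\cdot}$. On $\HH$ we use the usual norm $\|\cdot\|_\HH$ and the energy norm $\|(u,v)\|_\ell^2=a_\ell(u)+\|v\|^2$, where
$$
a_\ell(u)=\int_0^L\big(b\psi_x^2+k(\varphi_x+\psi+\ell w)^2+k_0(w_x-\ell\varphi)^2\big)\,dx .
$$

The curvature ranges over a fixed compact set $I\subset[0,\infty)$. For results on one curvature take $I=\{\ell\}$, and for the limit $\ell\to0$ take $I=[0,\ell_0]$. There is $\gamma>0$ such that
\begin{equation}\label{coercive}
\int_0^L|u_x|^2\,dx\le\gamma\,a_\ell(u),\qquad u\in V,\ \ell\in I .
\end{equation}
Indeed, $a_\ell(u)$ controls $\psi$ in $H^1_0$. For $\zeta=\varphi+iw$ it therefore controls the $L^2$ norm of
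$$
e^{i\ell x}(e^{-i\ell x}\zeta)_x=\zeta_x-i\ell\zeta=(\varphi_x+\ell w)+i(w_x-\ell\varphi).
$$
Poincar\'e's inequality for $e^{-i\ell x}\zeta$ then bounds $\zeta$, and hence $\zeta_x$. So the norms $\|\cdot\|_\ell$ are equivalent to $\|\cdot\|_\HH$, uniformly on $I$. We fix any $\gamma$ satisfying \eqref{coercive}. It is the constant $\gamma_3$ of \cite{MM}, which is also taken uniform on $[0,\ell_0]$ there when $\ell\to0$.

After division of each equation by its density, \eqref{B1}--\eqref{B3} becomes
\begin{equation}\label{eq}
u_{tt}+A_\ell u+g(u_t)+f(u)=0 .
\end{equation}
Here $A_\ell$ is the positive self-adjoint operator of the form $a_\ell$, and its inverse is compact. Explicitly, $A_\ell u=-\Lambda u_{xx}+Q_\ell u$, where $\Lambda$ is a positive diagonal matrix independent of $\ell$, and $Q_\ell$ is a first-order operator whose coefficients are polynomials in $\ell$. In particular,
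\begin{equation}\label{A-lip}
\|(A_{\ell_1}-A_{\ell_2})u\|\le C|\ell_1-\ell_2|\,\|u\|_V,\qquad \ell_1,\ell_2\in I .
\end{equation}
Constants $C$ may depend on the coefficients and nonlinearities, on $I$, and on the bounded set under discussion. Any further dependence is shown by a subscript.

\subsection{Assumptions}

We assume that $(f_1,f_2,f_3)=\nabla F$ with $F\in C^2(\R^3)$, and that for all $\xi\in\R^3$
\begin{equation}\label{HF}
F(\xi)\ge-\beta|\xi|^2-m_F,\qquad \nabla F(\xi)\cdot\xi-F(\xi)\ge-\beta|\xi|^2-m_F,
\end{equation}
where $m_F\ge0$ and $0\le\beta<\pi^2/(2\gamma L^2)$. The functions $g_i\in C^1(\R)$ are strictly increasing, with
\begin{equation}\label{HG}
g_i(0)=0,\qquad m_is^2\le g_i(s)s\le M_is^2\quad\text{for }|s|>1,
\end{equation}
for some $m_i,M_i>0$. These hypotheses hold throughout the paper. Section \ref{sec-II} also assumes
\begin{equation}\label{HG-lip}
m_i\le g_i'(s)\le M_i,\qquad s\in\R .
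\end{equation}

These are the hypotheses of \cite{MM}, except that we need no growth bound on $\nabla f_i$. Since $V\subset L^\infty(0,L)^3$, on each bounded subset of $V$ we have
\begin{equation}\label{f-lip}
\|f(u^1)-f(u^2)\|\le C\|u^1-u^2\| .
\end{equation}
The map $g:H\to H$ is continuous and monotone, and $\|g(v)\|\le C(1+\|v\|)$. For every $\varepsilon>0$, the quotient $g_i(s)/s$ has a positive lower bound on $|s|\ge\varepsilon$. Hence, for every $\delta>0$,
\begin{equation}\label{g-delta}
\|v\|^2\le\delta+C_\delta\ip{g(v)}{v},\qquad v\in H .
\end{equation}

\subsection{Energy identities}

A weak solution is a function $u$ with $(u,u_t)$ continuous in $\HH$ that satisfies its equation in $V'$. If $Z=(z,z_t)$ comes from a weak solution of $z_{tt}+A_\ell z=q$, with $q$ continuous in $H$, then
\begin{equation}\label{linear-id}
\frac{d}{dt}\|Z\|_\ell^2=2\ip{q}{z_t},\qquad
\frac{d}{dt}\ip{z}{z_t}=\|z_t\|^2-a_\ell(z)+\ip{q}{z}.
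\end{equation}
To see this, project on the first $n$ eigenvectors of $A_\ell$, integrate in time and let $n\to\infty$.

The energy $\EE_\ell(u,v)=\frac12\|(u,v)\|_\ell^2+\int_0^LF(u)\,dx$ is continuous on $\HH$ and bounded on bounded sets, uniformly in $\ell\in I$. By \eqref{linear-id}, every weak solution $y=(u,u_t)$ of \eqref{eq} satisfies
\begin{equation}\label{energy-id}
\EE_\ell(y(t))+\int_s^t\ip{g(u_t)}{u_t}\,d\tau=\EE_\ell(y(s)),\qquad s\le t .
\end{equation}
Let $\NN_\ell$ be the set of stationary points, that is, of pairs $(u,0)$ with $A_\ell u+f(u)=0$.

\begin{lemma}\label{lem-energy}
With $\beta_0=1-2\beta\gamma L^2/\pi^2>0$,
$$
\EE_\ell(y)\ge\tfrac12\beta_0\|y\|_\ell^2-Lm_F\ \text{ on }\HH,\qquad
\beta_0\|y\|_\ell^2\le2Lm_F\ \text{ on }\NN_\ell .
$$
\end{lemma}

\begin{proof}
Poincar\'e's inequality and \eqref{coercive} give $2\beta\int_0^L|u|^2dx\le(1-\beta_0)a_\ell(u)$. Together with the lower bound on $F$, this proves the first claim. For a stationary point, adding the two inequalities in \eqref{HF} gives
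$$
a_\ell(u)=-\int_0^L\nabla F(u)\cdot u\,dx\le(1-\beta_0)a_\ell(u)+2Lm_F . \qedhere
$$
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{thm-wp}
For every $\ell\in I$ and $y_0\in\HH$, equation \eqref{eq} has a unique global weak solution $S_\ell(t)y_0=(u(t),u_t(t))$ with initial value $y_0$. For $y^1,y^2$ in a bounded set and $\ell_1,\ell_2\in I$,
\begin{equation}\label{gronwall}
\|S_{\ell_1}(t)y^1-S_{\ell_2}(t)y^2\|_{\ell_1}\le e^{Ct}\big(\|y^1-y^2\|_{\ell_1}+|\ell_1-\ell_2|\big),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
In $(\HH,\|\cdot\|_\ell)$ the operator $(u,v)\mapsto(-v,A_\ell u)$ is skew-adjoint, hence maximal monotone. The map $(u,v)\mapsto(0,g(v))$ is continuous and monotone, and $(u,v)\mapsto(0,f(u))$ is Lipschitz on bounded sets. Theorem \ref{thm-local} gives a local generalized solution, which is a weak solution because $f$ and $g$ are continuous. By \eqref{energy-id} and Lemma \ref{lem-energy}, weak solutions starting in a bounded set stay in a bounded set, uniformly in $\ell$. In particular the solution is global.

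Let $u^1,u^2$ be weak solutions with curvatures $\ell_1,\ell_2$. Their difference $z=u^1-u^2$ satisfies
$$
z_{tt}+A_{\ell_1}z=-\big(g(u^1_t)-g(u^2_t)\big)-\big(f(u^1)-f(u^2)\big)-(A_{\ell_1}-A_{\ell_2})u^2 .
$$
Apply the first identity in \eqref{linear-id} to $Z=(z,z_t)$. Monotonicity of $g$, \eqref{f-lip} and \eqref{A-lip} give
$$
\frac{d}{dt}\|Z\|_{\ell_1}^2\le 2C\big(\|Z\|_{\ell_1}^2+|\ell_1-\ell_2|^2\big).
$$
Gronwall's inequality yields \eqref{gronwall} and uniqueness.
\end{proof}

\section{Singular limit}

To compare with the Timoshenko system we take $I=[0,\ell_0]$ and assume, as in \cite{MM}, that
\begin{equation}\label{compat}
f_1\text{ and }f_2\text{ do not depend on }w .
\end{equation}
Then $f_3$ depends only on $w$, because the Hessian of $F$ is symmetric. At $\ell=0$ the system therefore splits into \eqref{T1}--\eqref{T2} and a scalar wave equation for $w$. By Theorem \ref{thm-wp} this product is well-posed, and hence so is each factor. Thus \eqref{T1}--\eqref{T2}, with Dirichlet conditions, generates a semigroup $S_\Tim(t)$ on $\HH_\Tim=H^1_0(0,L)^2\times L^2(0,L)^2$. If $\PP:\HH\to\HH_\Tim$ deletes $w$ and $w_t$, then
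\begin{equation}\label{factor}
\PP S_0(t)=S_\Tim(t)\PP .
\end{equation}

\begin{theorem}\label{thm-singular}
Assume \eqref{compat} and $I=[0,\ell_0]$. For $T>0$ and $y_0$ in a bounded subset of $\HH$,
\begin{equation}\label{rate}
\max_{0\le t\le T}\|S_\ell(t)y_0-S_0(t)y_0\|_\HH\le C_T\,\ell,\qquad \ell\in I .
\end{equation}
In particular, along any sequence $\ell_n\to0$ the displacements converge in $L^\infty(0,T;V)$ and the velocities in $L^\infty(0,T;H)$, strongly and hence weakly-$*$. The components $(\varphi,\psi)$ of the limit form the weak solution of the Timoshenko system with initial value $\PP y_0$.
\end{theorem}

\begin{proof}
Take $\ell_1=0$, $\ell_2=\ell$ and $y^1=y^2=y_0$ in \eqref{gronwall}, and use \eqref{factor}.
\end{proof}

\begin{remark}
In \cite{MM} the limit of the damping terms is inferred from weak-$*$ convergence of the velocities. For nonlinear $g_i$ that step needs a further argument, which \eqref{rate} supplies.
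\end{remark}

\section{Global attractors I}

The terminology of this section and the next is recalled in the Appendix.

\begin{theorem}\label{thm-attractor1}
For every $\ell\in I$, the semigroup $S_\ell(t)$ has a global attractor $\Att_\ell$ in $\HH$, and
$$
\Att_\ell=\mathbb{M}_+(\NN_\ell).
$$
Moreover, one bounded set $\mathcal{B}\subset\HH$ is absorbing for all $S_\ell(t)$, $\ell\in I$, and contains all the $\Att_\ell$.
\end{theorem}

Fix $\ell$, write $S(t)=S_\ell(t)$, and measure distances in $\HH$ by $\|\cdot\|_\ell$. By \eqref{energy-id} and Lemma \ref{lem-energy}, the sets
$$
B_R=\{y\in\HH:\ \EE_\ell(y)\le R\}
$$
are closed, bounded and positively invariant. Every bounded set lies in one of them. Let $B$ be a nonempty set of this form. For $y^1,y^2\in B$ put $S(t)y^j=(u^j,u^j_t)$ and
$$
z=u^1-u^2,\qquad Z=(z,z_t),\qquad [z]_T=\max_{0\le t\le T}\|z(t)\| .
$$
With $G=g(u^1_t)-g(u^2_t)$ and $J=f(u^1)-f(u^2)$ we have $z_{tt}+A_\ell z=-G-J$, and
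\begin{equation}\label{facts}
\ip{G}{z_t}\ge0,\qquad \|J\|\le C\|z\|,\qquad \|Z(t)\|_\ell\le e^{Ct}\|Z(0)\|_\ell .
\end{equation}

The next two lemmas are the basis of both this section and the next.

\begin{lemma}\label{lem-key}
For $T>0$ and $y^1,y^2\in B$,
\begin{equation}\label{key}
T\|Z(T)\|_\ell^2\le2\int_0^T\|z_t\|^2\,dt+C_T\,[z]_T\max_{[0,T]}\big(\|Z\|_\ell+\|G\|\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{linear-id},
$$
\frac{d}{dt}\Big(t\|Z\|_\ell^2+\ip{z}{z_t}\Big)=2\|z_t\|^2-2t\ip{G}{z_t}-\ip{G}{z}-\ip{J}{2tz_t+z}.
$$
Drop the nonpositive term $-2t\ip{G}{z_t}$ and integrate over $[0,T]$. Each remaining inner product has one factor, $z$ or $J$, of norm at most $C[z]_T$. The other factor has norm at most $C_T(\|Z\|_\ell+\|G\|)$.
\end{proof}

\begin{lemma}\label{lem-split}
For $T,\varepsilon>0$ there is an integer $N$ with the following property. For every $r>0$, every set $D\subset B$ of diameter at most $r$ splits into at most $N$ parts such that $[z]_T\le\varepsilon r$ whenever $y^1,y^2$ lie in the same part.
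\end{lemma}

\begin{proof}
Let $C$ be as in \eqref{facts}, and let $\mathcal{K}$ be the set of $\theta\in C([0,T];V)\cap C^1([0,T];H)$ with $\|(\theta,\theta_t)\|_\ell\le e^{CT}$ on $[0,T]$. These functions are uniformly Lipschitz in $H$ and take values in a fixed compact subset of $H$. By the Arzel\`a--Ascoli theorem, $\mathcal{K}$ splits into finitely many sets $\mathcal{K}_1,\dots,\mathcal{K}_N$ of diameter at most $\varepsilon$ in $C([0,T];H)$. None of this depends on $D$ or $r$.

Fix a point of $D$, and let $u^0$ be the displacement of its solution. By \eqref{facts}, the displacement $u$ of any solution starting in $D$ satisfies $(u-u^0)/r\in\mathcal{K}$. Sort the points of $D$ according to the set $\mathcal{K}_j$ containing this function.
\end{proof}

\begin{lemma}\label{lem-compact}
For every $\delta>0$ there is $T>0$ such that $S(T)B$ is a finite union of sets of diameter at most $\sqrt{10\delta}$. Consequently, if $y_n\in B$ and $t_n\to\infty$, then $S(t_n)y_n$ has a convergent subsequence.
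\end{lemma}

\begin{proof}
By \eqref{energy-id} and Lemma \ref{lem-energy}, $\int_0^\infty\ip{g(u_t^j)}{u_t^j}\,dt\le C$. Applying \eqref{g-delta} to each solution separately, we get
$$
\int_0^T\|z_t\|^2dt\le2\int_0^T\big(\|u^1_t\|^2+\|u^2_t\|^2\big)dt\le4\delta T+C_\delta .
$$
Since $Z$ and $G$ are bounded, \eqref{key} becomes
$$
\|Z(T)\|_\ell^2\le8\delta+C_\delta/T+C_T[z]_T .
$$
Choose $T$ with $C_\delta/T\le\delta$. Then use Lemma \ref{lem-split} to split $B$ into finitely many parts on which $C_T[z]_T\le\delta$. This proves the first claim. All but finitely many of the points $S(t_n)y_n$ lie in $S(T)B$, and $\delta$ is arbitrary, so the sequence is totally bounded.
\end{proof}

\begin{remark}
At this stage \cite{MM} uses its inequality (2.13), namely $|s-s'|^2\le\delta+C_\delta(g_i(s)-g_i(s'))(s-s')$. That inequality does not follow from \eqref{HG}, which allows $g_i(n+\frac12)-g_i(n)\to0$ as $n\to\infty$. We have used only its case $s'=0$.
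\end{remark}

\paragraph{Proof of Theorem \ref{thm-attractor1} (completion).}
For nonempty $B_R$ let $\omega_R=\bigcap_{t\ge0}\overline{S(t)B_R}$. This is the set of limits of sequences $S(t_n)y_n$ with $y_n\in B_R$ and $t_n\to\infty$. By Lemma \ref{lem-compact} it is nonempty and compact, and it attracts $B_R$. It is also invariant: $S(t)\omega_R\subset\omega_R$ by continuity, and $\lim S(t_n)y_n$ is the image under $S(t)$ of any limit point of $S(t_n-t)y_n$. So each point of $\omega_R$ is $y(0)$ for a full trajectory $y(\cdot)$ in $\omega_R$.

Along such a trajectory the energy is monotone and bounded, so it has a limit $\EE_-$ as $t\to-\infty$. If $y(t_n)\to\bar y$ with $t_n\to-\infty$, then
$$
\EE_\ell(S(t)\bar y)=\lim_{n\to\infty}\EE_\ell(y(t_n+t))=\EE_-,\qquad t\ge0 .
$$
By \eqref{energy-id} the solution through $\bar y$ has zero velocity, so $\bar y\in\NN_\ell$. By compactness, $y(t)$ approaches $\NN_\ell$ as $t\to-\infty$. Lemma \ref{lem-energy} gives a number $R_*$, independent of $\ell$, such that $\EE_\ell\le R_*$ on $\NN_\ell$. Since $\EE_\ell(y(0))\le\EE_-\le R_*$, we have shown that
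$$
\omega_R\subset\mathbb{M}_+(\NN_\ell)\cap B_{R_*}.
$$

Put $\Att_\ell=\omega_{R_*}$. Every invariant subset of $B_{R_*}$ lies in $\Att_\ell$, so $\omega_R\subset\Att_\ell$ for all $R$. Hence $\Att_\ell$ attracts every bounded set, and it is a global attractor contained in $\mathbb{M}_+(\NN_\ell)$. Conversely, a full trajectory emanating from the bounded set $\NN_\ell$ is bounded and invariant, so it lies in $\Att_\ell$.

Finally, $B_{R_*+1}$ is a neighbourhood of the compact set $\Att_\ell$ and is therefore absorbing. By Lemma \ref{lem-energy} it lies in a ball $\mathcal{B}$ that does not depend on $\ell$. \qed

\section{Global attractors II}\label{sec-II}

Let $\HH_{-1}=L^2(0,L)^3\times H^{-1}(0,L)^3$. For $0<\eta<1$, let $\HH_{-\eta}$ be the interpolation space of order $\eta$ between $\HH$ and $\HH_{-1}$. We use only that
\begin{equation}\label{interp}
\|y\|_{\HH_{-\eta}}\le C_\eta\|y\|_\HH^{1-\eta}\|y\|_{\HH_{-1}}^{\eta},\qquad y\in\HH,\ 0<\eta\le1 .
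\end{equation}

\begin{theorem}\label{thm-attractor2}
Assume \eqref{HG-lip}, and let $\ell\in I$.

\smallskip
\noindent $(i)$ The attractor $\Att_\ell$ has finite fractal dimension in $\HH$.

\smallskip
\noindent $(ii)$ Every full trajectory $(u,u_t)$ in $\Att_\ell$ satisfies
$$
\|u(t)\|_{(H^2)^3}+\|u_t(t)\|_V+\|u_{tt}(t)\|\le C,\qquad t\in\R .
$$

\noindent $(iii)$ There is a generalized exponential attractor $\Att_\ell^{\rm exp}\subset\HH$ whose fractal dimension in $\HH_{-\eta}$ is finite for every $\eta\in(0,1]$.
\end{theorem}

We keep the notation of the previous section, with $B=B_{R_*+1}$. This set is absorbing and contains $\Att_\ell$. By \eqref{HG-lip} there is $m>0$ such that
\begin{equation}\label{G-lip}
\ip{G}{z_t}\ge m\|z_t\|^2,\qquad \|G\|\le C\|z_t\| .
\end{equation}
For the rest of the section we fix $T=16/m$.

\subsection{Contraction up to a compact term}

\begin{lemma}\label{lem-contract}
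There is $K>0$ such that, for all $y^1,y^2\in B$,
\begin{equation}\label{contract}
\|Z(T)\|_\ell\le\tfrac14\|Z(0)\|_\ell+K[z]_T .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\|Z(0)\|_\ell$. By \eqref{facts} and \eqref{G-lip}, $\|Z\|_\ell+\|G\|\le Cr$ on $[0,T]$. The first identity in \eqref{linear-id} gives
$$
2m\int_0^T\|z_t\|^2dt\le r^2-2\int_0^T\ip{J}{z_t}\,dt\le r^2+Cr[z]_T .
$$
Insert both bounds in \eqref{key} and divide by $T=16/m$. For a suitable $K$,
$$
\|Z(T)\|_\ell^2\le\tfrac1{16}r^2+\tfrac12Kr[z]_T\le\big(\tfrac14r+K[z]_T\big)^2. \qedhere
$$
\end{proof}

\paragraph{Proof of Theorem \ref{thm-attractor2} (Fractal dimension).}
Take $N$ from Lemma \ref{lem-split} with $\varepsilon=1/(4K)$. If $D\subset B$ has diameter at most $r$, then \eqref{contract} shows that $S(T)D$ is a union of at most $N$ subsets of $B$ of diameter at most $r/2$. Let $r_0$ be the diameter of $B$. By induction, for every $n\ge0$,
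\begin{equation}\label{cover}
S(nT)B\ \text{ is a union of at most }N^n\text{ sets of diameter at most }2^{-n}r_0 .
\end{equation}
Since $\Att_\ell\subset S(nT)B$ for all $n$, its fractal dimension is at most $\log_2N$. \qed

\paragraph{Proof of Theorem \ref{thm-attractor2} (Regularity).}
For $h>0$ let
$$
\sigma(h)=\sup_{y\in\Att_\ell}\|S(h)y-y\|_\ell<\infty .
$$
Apply \eqref{contract} to the pair $S(h)y$, $y$, with $y\in\Att_\ell$. Here $z(t)=u(t+h)-u(t)$, so $[z]_T\le Ch$ because velocities are bounded. Take the supremum over $y$ and use $S(T)\Att_\ell=\Att_\ell$. We obtain
$$
\sigma(h)\le\tfrac14\sigma(h)+KCh,\qquad\text{hence}\qquad\sigma(h)\le\tfrac43KCh .
$$
So the difference quotients $(y(t+h)-y(t))/h$ of full trajectories in $\Att_\ell$ are uniformly bounded in $\HH$. By \eqref{eq} they converge in $\HH_{-1}$ to $(u_t(t),u_{tt}(t))$ as $h\to0$. By weak compactness this limit obeys the same bound in $\HH$. Finally,
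$$
\Lambda u_{xx}=u_{tt}+Q_\ell u+g(u_t)+f(u)
$$
is bounded in $H$. \qed

\paragraph{Proof of Theorem \ref{thm-attractor2} (Exponential attractors).}
Choose one point in each nonempty set in \eqref{cover}, and call the resulting finite set $W_n\subset S(nT)B$. Define
$$
\Att_\ell^{\rm exp}=\overline{\{S(t)y:\ t\ge0,\ y\in W_n,\ n\ge0\}},
$$
with closure taken in $\HH$. This set is positively invariant. For $t\ge nT$, every point of $S(t)B\subset S(nT)B$ is within $2^{-n}r_0$ of $W_n$. Since $B$ is absorbing, $\Att_\ell^{\rm exp}$ attracts every bounded set exponentially.

Fix $n\ge1$. A point $S(t)y$ with $y\in W_j$ lies in $S(nT)B$ if $j\ge n$ or $t\ge nT$. Therefore
\begin{equation}\label{arcs}
\Att_\ell^{\rm exp}\subset\overline{S(nT)B}\ \cup\ \bigcup_{j<n}\ \bigcup_{y\in W_j}\{S(t)y:\ 0\le t\le nT\},
\end{equation}
because the right-hand side is closed. It consists of a set covered as in \eqref{cover} and at most $nN^n$ compact arcs. As $n$ is arbitrary, $\Att_\ell^{\rm exp}$ is totally bounded, and hence compact in $\HH$.

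By \eqref{eq}, the time derivatives of trajectories in $B$ are uniformly bounded in $\HH_{-1}$. Then \eqref{interp} gives
$$
\|S(t)y-S(s)y\|_{\HH_{-\eta}}\le C_\eta|t-s|^\eta,\qquad y\in B,\ \ s,t\ge0 .
$$
Cut the arcs in \eqref{arcs} into pieces of duration at most $2^{-n/\eta}$. This covers $\Att_\ell^{\rm exp}$ by at most $N^n+nN^n(1+nT2^{n/\eta})$ sets of diameter at most $C_\eta2^{-n}$ in $\HH_{-\eta}$. Its fractal dimension in that space is therefore at most $\log_2N+1/\eta$. \qed

\section{Upper-semicontinuity}

It remains to compare the attractors of the curved and the straight beam. Hypothesis \eqref{HG-lip} is not needed here.

\begin{theorem}\label{thm-upper}
Assume \eqref{compat} and $I=[0,\ell_0]$. The Timoshenko system has the global attractor $\Att_\Tim=\PP\Att_0$, and
$$
\lim_{\ell\to0}d^{\HH_\Tim}(\PP\Att_\ell,\Att_\Tim)=0 .
$$
\end{theorem}

\begin{proof}
Every bounded subset of $\HH_\Tim$ is the image under $\PP$ of a bounded subset of $\HH$. So by \eqref{factor}, the compact set $\PP\Att_0$ is invariant under $S_\Tim(t)$ and attracts all bounded sets.

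Let $\mathcal{B}$ be as in Theorem \ref{thm-attractor1}. For every $T>0$ we have $\Att_\ell=S_\ell(T)\Att_\ell\subset S_\ell(T)\mathcal{B}$. Hence \eqref{rate} gives
$$
d^{\HH}(\Att_\ell,\Att_0)\le C_T\,\ell+d^{\HH}(S_0(T)\mathcal{B},\Att_0).
$$
Let $\ell\to0$ and then $T\to\infty$, and apply the bounded linear map $\PP$.
\end{proof}

\begin{remark}
Under \eqref{HG-lip}, the set $\Att_\Tim=\PP\Att_0$ inherits finite dimension and regularity from $\Att_0$.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\noindent{\bf Definitions.}
\medskip

Let $S(t)$ be a continuous semigroup on a Banach space $X$, and let $d^X(D,D')=\sup_{y\in D}\inf_{y'\in D'}\|y-y'\|_X$ be the Hausdorff semidistance. A set $A$ attracts $D$ if $d^X(S(t)D,A)\to0$ as $t\to\infty$. It is absorbing if every bounded $D$ satisfies $S(t)D\subset A$ for all large $t$. It is invariant if $S(t)A=A$ for all $t\ge0$, and positively invariant if $S(t)A\subset A$. A global attractor is a compact invariant set that attracts all bounded sets; there is at most one.

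A full trajectory is a curve $y:\R\to X$ with $S(t)y(s)=y(t+s)$ for $t\ge0$ and $s\in\R$. The unstable manifold $\mathbb{M}_+(\NN)$ consists of the points $y(0)$ of full trajectories whose distance to $\NN$ tends to zero as $t\to-\infty$.

The fractal dimension of a set $A$ is $\limsup_{\varepsilon\to0}\ln n(\varepsilon)/\ln(1/\varepsilon)$, where $n(\varepsilon)$ is the least number of sets of diameter at most $\varepsilon$ that cover $A$. If for each $j$ one can cover $A$ by $n_j$ sets of diameter at most $C2^{-j}$, the dimension is at most $\limsup_j j^{-1}\log_2n_j$.

A generalized exponential attractor is a compact positively invariant subset of $X$ that attracts every bounded set at an exponential rate in $X$ and has finite fractal dimension in some space containing $X$.

\medskip
\noindent{\bf Local existence.}
\medskip

\begin{theorem}\label{thm-local}
Let $X$ be a real Hilbert space and $\mathcal{A}$ a densely defined maximal monotone operator in $X$. Let $\mathcal{G}:X\to X$ be continuous and monotone, with $\mathcal{A}0=\mathcal{G}(0)=0$, and let $\mathcal{F}:X\to X$ be Lipschitz on bounded sets. Then $\mathcal{A}+\mathcal{G}$ is maximal monotone {\rm\cite[Chap.~II]{Brezis}}. For each $y_0\in X$, the problem
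$$
y'+\mathcal{A}y+\mathcal{G}(y)+\mathcal{F}(y)=0,\qquad y(0)=y_0,
$$
has a generalized solution $y\in C([0,t_{\max});X)$, which is unbounded if $t_{\max}<\infty$ {\rm\cite[Theorem 7.2]{CEL}}.
\end{theorem}

Here a generalized solution is, on each compact time interval, a uniform limit of strong solutions whose right-hand sides tend to zero in $L^1$.

\end{document}
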